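\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
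\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\hw}{\widehat w}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\textbf{Universal decay exponents for every species order\\ in the multi-species PushASEP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the multi-species PushASEP with $N$ particles on $\Z$, the species eventually stand in decreasing order. We find the exact asymptotic probability of every other order, from every initial order. If $N$ distinct species start in increasing order at $y$, the permutation $w$ has probability asymptotic to $\kappa_wV_{\hw}(y)\,t^{-\theta(w)/2}$, where $\binom N2-\theta(w)$ is the degree of the Grothendieck polynomial of $w$. Equivalently, $\theta(w)$ is the number of uncrossed pairs minus the Castelnuovo--Mumford regularity of a matrix Schubert variety. The theorem does not require integrability. It holds for pushing random walks with any nondegenerate step law having all moments, and $\kappa_w$ is a Gaussian integral independent of that law. Conditioned to end in $w$, the system enters an explicit order $\hw$ in a time of order one and waits there for a time of order $t$. In particular, the capture exponent $M/2$ of Aliaidar, Choi, Lee and Mukazhanov is universal. For the PushASEP we write the whole transition kernel as a Grothendieck polynomial of operators applied to the Karlin--McGregor determinant, and we evaluate $V_{\hw}$. The two results together give a probabilistic proof of the degree formula of Pechenik, Speyer and Weigandt.
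\end{abstract}

{\small\textbf{Keywords:} multi-species PushASEP, persistence, universality, reflected random walks, Grothendieck polynomials, weak order.\par}

\section{Introduction}

\subsection{The ordering problem}
When stronger particles overtake weaker ones, how likely is a prescribed order at a late time? The classical results concern the initial order. For $N$ independent walks it survives to time $t$ with probability of order $t^{-N(N-1)/4}$ \cite{Fisher}, for very general steps \cite{EK,DW10}. If only the leading walk must keep its place, one obtains the capture problem, whose exponent has no known closed form beyond two pursuers \cite{BG,Li-Shao,Biroli}. Aliaidar, Choi, Lee and Mukazhanov \cite{ACLM} showed that capture becomes solvable when the pursuers push one another. In the two-species PushASEP a first-class particle stays ahead of $M$ second-class particles with probability asymptotic to an explicit multiple of $t^{-M/2}$. Their proof rests on the Bethe ansatz.

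We study the full distribution of the order, for any number of species and without assuming integrability. The probability of a final order is a sum over all sequences of exchanges leading to it, and its exponent need not be the one for keeping that order. For example, three particles started in the order $212$ keep it with probability of order $t^{-1}$. Started from $122$, they are found in the order $212$ with probability of order $t^{-1/2}$.

The mechanism is as follows. Keeping a word for a time of order $t$ has probability of order $t^{-m/2}$, where $m$ is the sum of the positions of its ascents. Once the particles are at mutual distances of order $\sqrt t$, further exchanges cost only a constant factor. The system therefore waits in the cheapest word on its way. For distinct species started in increasing order this word is unique, so no logarithm appears and the amplitude factorizes.

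\subsection{The model}
Fix $N\ge2$. A \emph{word} is a sequence of $N$ positive integers, the species read from left to right; larger species are stronger. \emph{Bond} $i$ joins ranks $i$ and $i+1$. The word $\nu\su_i$ is obtained from $\nu$ by putting the letters at these two ranks in weakly decreasing order. Let $\Omega=\{x\in\R^N:x_1\le\dots\le x_N\}$, with interior $\Omega^\circ$.

Let $W_1,\dots,W_N$ be independent copies of a real walk started at $0$. It may be a sum of independent identically distributed steps, in which case $t$ runs over the integers, or a compound Poisson process. We assume throughout that
\begin{equation}\label{eq:hyp}
\operatorname{Var}W_1(1)=1,\qquad \EE|W_1(1)|^k<\infty\quad\text{for all }k,
\end{equation}
and put $v=\EE W_1(1)$. No symmetry, lattice or continuity condition is imposed.

\begin{definition}[Multi-species pushing walks]\label{def:model}
A state is a pair $(x,\pi)$, where $x\in\Omega$ and $\pi$ is a word. When $W=(W_1,\dots,W_N)$ jumps, add its increment to $x$. Then, for $i=1,\dots,N-1$ in turn, do the following: if $x_i>x_{i+1}$, raise $x_{i+1}$ to $x_i$ and replace $\pi$ by $\pi\su_i$. We call this a \emph{push at bond $i$}.
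\end{definition}

The state at time $t$ is $(x(t),\pi_t)$ and its law from $(y,\nu)$ is $\PP_{y,\nu}$. We omit $\nu$ when it is $\id=12\cdots N$ or when only positions are involved. The reversed order is $w_0=N\cdots21$.

\begin{remark}[The PushASEP]\label{rem:push}
In the multi-species PushASEP \cite{Lee24} a particle jumps at rate $p$ to the nearest site on its right that is vacant or holds a weaker particle, and a displaced particle continues by the same rule. At rate $q=1-p$ it exchanges with a vacancy or a weaker particle immediately on its left. This is Definition~\ref{def:model} for the walk with jumps $+1,-1$ at rates $p,q$, the occupied sites being $X_i=x_i+i$.

Indeed, a right jump from rank $j$, in a consecutive block ending at rank $k$, advances $X_j,\dots,X_k$. At each occupied site on the way, the larger of the travelling and resident letters stays and the smaller travels on. The word is thus multiplied by $\su_j\cdots\su_{k-1}$. A left attempt from rank $j+1$ onto rank $j$ fixes the sites and applies $\su_j$. The case $p=0$ is the multi-species TASEP. We write $Y_i=y_i+i$ for the initial sites and $\PP_Y$ for $\PP_y$.
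\end{remark}

\subsection{Main results}
For $w\in S_N$, let the \emph{level} $\ell_w(k)$ of the letter $k$ be one less than the greatest length of an increasing subsequence of $w$ beginning with $k$. Put
\begin{equation}\label{eq:theta}
\theta(w)=\sum_{k=1}^N\ell_w(k).
\end{equation}
Let $\hw$ list the letters by decreasing level, and in decreasing order within each level. For $w=31524$ the levels from left to right are $1,2,0,1,0$, so that $\theta(w)=4$ and $\hw=13254$.

Theorem~\ref{thm:main} states that, for every walk satisfying \eqref{eq:hyp}, every $y\in\Omega$ and every $w\ne w_0$,
\begin{equation}\label{eq:intro}
\PP_y(\pi_t=w)\sim\kappa_w\,V_{\hw}(y)\,t^{-\theta(w)/2}.
\end{equation}
Both factors are strictly positive. The constant $\kappa_w$ and the conditional limit law of the positions are explicit and independent of the walk. The theorem also shows that the conditioned system waits in $\hw$. Corollary~\ref{cor:words} extends \eqref{eq:intro} to arbitrary initial and final words, with repeated species allowed. Corollary~\ref{cor:capture} is the universal form of the capture theorem.

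The exponent has an algebraic meaning. Let $\fG_w$ be the Grothendieck polynomial of $w$, let $\operatorname{inv}(w)$ count its inversions, and let $\operatorname{reg}(w)$ be the Castelnuovo--Mumford regularity of its matrix Schubert variety. Then
\begin{equation}\label{eq:reg}
\theta(w)=\binom N2-\deg\fG_w=\binom N2-\operatorname{inv}(w)-\operatorname{reg}(w).
\end{equation}
Theorem~\ref{thm:kernel} explains this coincidence by expressing the PushASEP kernel through Grothendieck polynomials. Theorem~\ref{thm:push} evaluates $V_{\hw}$ for that model. Corollaries~\ref{cor:twotime} and~\ref{cor:total} give two-time asymptotics and the tail of the total crossing time.

\subsection{Relation to earlier work}
\begin{itemize}[leftmargin=2em,itemsep=2pt]
\item \emph{Theorem~\ref{thm:main}.} For the PushASEP with a single first-class particle, the asymptotics of the order are \cite[Theorem~3.4 and Corollary~3.13]{ACLM}. For general walks, $w=\id$ is the ordered-walk problem of \cite{EK,DW10}. Transferring Brownian exit asymptotics to a walk by strong approximation is the method of Denisov and Wachtel \cite{DW10,DW15}. There the whole boundary absorbs. Here some faces reflect obliquely, and the set of reflecting faces changes at each exchange. For passage times of planar reflected walks see \cite{CMW}. The unlabelled Brownian limit was studied by Warren \cite{Warren}.
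\item \emph{Theorem~\ref{thm:kernel}.} Multi-species contour formulas with recursively defined or nested coefficients appear in \cite{TW,Lee24,dGMW,BB}. Determinants for an unchanged word are in \cite{CS,Lee20} and \cite[Theorem~4.4]{ACLM}. For the Hecke-algebra description of such systems see \cite{Bufetov}. The algebra that we use is due to Fomin and Kirillov \cite{FK}, and products of Yang--Baxter factors were related to Grothendieck polynomials in \cite{LLT}. These polynomials meet exclusion processes in other ways in \cite{MS,MPPY}.
\item \emph{Theorem~\ref{thm:push}.} It is observed in \cite[Section~3.4 and Remark~6.4]{ACLM} that the capture profile is an iterated primitive, and the capture amplitude an iterated difference, of a Vandermonde expression. That observation suggested our operator formula.
\item \emph{Equation \eqref{eq:reg}.} This identity, and the factorization in Corollary~\ref{cor:psw}, are theorems of Pechenik, Speyer and Weigandt \cite[Theorems~1.1 and~1.4]{PSW}. They call $\binom N2-\theta(w)$ the Rajchgot index, and $w\mapsto\hw$ is their fireworks map. What is new is the probabilistic meaning of these objects and the proof of Corollary~\ref{cor:psw}.
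\end{itemize}
Our asymptotics keep $N$ and $y$ fixed.

Section~\ref{sec:prelim} collects the algebraic and analytic tools, and Section~\ref{sec:results} states the results. Section~\ref{sec:method} derives the lattice and Brownian kernels. The persistence proofs are in Section~\ref{sec:proofs}, followed by open questions in Section~\ref{sec:open}. Two lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
We use multi-index notation, $\|x\|=\max_i|x_i|$, $\one=(1,\dots,1)$ and $\rho=(N-1,\dots,1,0)$. The coordinate vectors are $e_1,\dots,e_N$.

\subsection{Sorting operators}
The operators $\su_i$ satisfy
\begin{equation}\label{eq:hecke}
\su_i^2=\su_i,\qquad \su_i\su_{i+1}\su_i=\su_{i+1}\su_i\su_{i+1},\qquad \su_i\su_j=\su_j\su_i\quad(|i-j|\ge2).
\end{equation}
The monoid with these relations has one element $\su_w$ for each $w\in S_N$, characterized by $\id\,\su_w=w$. Its real algebra $\mathcal H$ is the $0$-Hecke algebra. Write $\nu\le\nu'$ if $\nu'=\nu\su_w$ for some $w$. On $S_N$ this is the right weak order: $z\le w$ exactly when every pair of letters that is in increasing order in $w$ is also in increasing order in $z$ \cite[Section~3.1]{BjB}.

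For a set of bonds $A$ and a word $\nu$ define
\[
m(A)=\sum_{i\in A}i,\qquad A(\nu)=\{i:\nu_i<\nu_{i+1}\},\qquad m(\nu)=m(A(\nu)).
\]
Let $\tau_A$ be the time of the first push at a bond in $A$. The initial word $\nu$ first changes at $\tau_{A(\nu)}$, and it never recurs.

The next lemma is essentially contained in \cite[Theorem~1.5 and Section~4]{PSW}. We include a proof because its strict inequality is needed.

\begin{lemma}\label{lem:bottle}
We have $\hw\le w$ and $m(\hw)=\theta(w)$. Every other $z\le w$ satisfies $m(z)\ge\theta(w)+1$. Consequently the map $w\mapsto\hw$ fixes $\hw$.
\end{lemma}
\begin{proof}
If $k<l$ and $k$ precedes $l$ in $w$, then $\ell_w(k)>\ell_w(l)$, so $k$ precedes $l$ in $\hw$. Hence $\hw\le w$.

For $z\le w$ let $n_z(k)$ be the number of ascent bonds of $z$ to the right of the letter $k$. Then $\sum_kn_z(k)=m(z)$. An increasing subsequence of $w$ is one of $z$, and there is an ascent between any two of its terms. Thus $n_z\ge\ell_w$ and $m(z)\ge\theta(w)$. The word $z$ lists its letters by decreasing $n_z$, with ties in decreasing order, so equality forces $z=\hw$. Conversely, $\hw$ can have ascents only between consecutive levels, which gives $n_{\hw}\le\ell_w$. Finally, $\hw$ is also the unique minimizer of $m$ on $\{z\le\hw\}$.
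\end{proof}

\subsection{Grothendieck polynomials}
Put $\bT_k(s)=1+(s-1)\su_k$, so that $\bT_k(s)\bT_k(s')=\bT_k(ss')$. For commuting variables $a=(a_1,\dots,a_N)$ and $b=(b_1,\dots,b_N)$ define
\begin{equation}\label{eq:G}
\bG(a,b)=\prod_{i,j\ge1,\ i+j\le N}\bT_{i+j-1}(a_ib_j)=\sum_{w\in S_N}G_w(a,b)\,\su_w .
\end{equation}
In this product the cell $(i,j)$ comes before a different cell $(i',j')$ whenever $i\le i'$ and $j\ge j'$. Factors not ordered by this rule commute.

A set $P$ of cells is a \emph{pipe dream for $w$} if the ordered product of the $\su_{i+j-1}$ over $P$ is $\su_w$. Let $D_w$ be the largest size of such a set. Expanding \eqref{eq:G} gives $G_w$, and its top homogeneous part $\fC_w$, as sums over the pipe dreams for $w$:
\begin{equation}\label{eq:pipes}
G_w(a,b)=\sum_P\prod_{(i,j)\in P}(a_ib_j-1),\qquad
\fC_w(a,b)=\sum_{P:\,|P|=D_w}\ \prod_{(i,j)\in P}a_ib_j .
\end{equation}
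Every monomial $a^\alpha b^\beta$ of $G_w$ satisfies
\begin{equation}\label{eq:mono}
|\alpha|=|\beta|\le D_w,\qquad \alpha_i\le N-i,\qquad\beta_i\le N-i.
\end{equation}
By the pipe-dream formula \cite{FK,KM}, $G_w(a,b)$ is $(-1)^{\operatorname{inv}(w)}$ times the double Grothendieck polynomial evaluated at $(\one-a;\one-b)$. Moreover $D_w=\deg\fG_w=\operatorname{inv}(w)+\operatorname{reg}(w)$ \cite[Section~2]{PSW}. Our proofs use only \eqref{eq:G} and \eqref{eq:pipes}.

For a set of bonds $A$, let $\chi_A:\mathcal H\to\R$ be the homomorphism sending $\su_i$ to $0$ for $i\in A$ and to $1$ otherwise. Define $d=d(A)$ by
\[
d_i=\#\{k:\ i\le k\le N-1,\ k\notin A\},\qquad\text{so that}\quad |d|=\binom N2-m(A).
\]
Directly from \eqref{eq:G},
\begin{equation}\label{eq:char}
\chi_A\big(\bG(a,b)\big)=a^db^d .
\end{equation}

\begin{lemma}\label{lem:YB}
Let $s_jb$ be $b$ with $b_j$ and $b_{j+1}$ interchanged. Then
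\[
\bT_j(b_{j+1}/b_j)\,\bG(a,b)=\bG(a,s_jb),\qquad \bG\big(a,(a_1^{-1},\dots,a_N^{-1})\big)=1 .
\]
\end{lemma}
These identities are classical; Appendix~\ref{app:YB} verifies them in our conventions.

\subsection{The functions \texorpdfstring{$F_n$}{Fn} and their Gaussian limits}
For the nearest-neighbour walk of Remark~\ref{rem:push} and $n,k\in\Z$, put
\begin{equation}\label{eq:F}
F_n(k;t)=\frac1{2\pi i}\int_{|\xi|=2}(1-\xi^{-1})^n\,\xi^{k-1}e^{t(p/\xi+q\xi-1)}\,d\xi .
\end{equation}
Thus $F_0$ is the transition probability of the walk, and $F_{n+1}(k)=F_n(k)-F_n(k-1)$. Let $\varphi=\Phi_0$ be the standard normal density. Let $\Phi_n$ be its $n$-fold primitive from $-\infty$ for $n>0$, and its $|n|$th derivative for $n<0$. We use the following local limit theorem.

\begin{lemma}[{\cite[Lemma~6.3]{ACLM}}]\label{lem:llt}
Let $p\in[0,1]$, $n\in\Z$ and $u=(k-vt)/\sqrt t$. Then $t^{(n+1)/2}F_n(k;t)-\Phi_{-n}(u)\to0$ as $t\to\infty$, uniformly for bounded $u$. For $t\ge1$, $|t^{(n+1)/2}F_n(k;t)|$ is at most $C_ne^{-|u|}$ if $n\ge0$, and at most $C_ne^{-u^-}(1+u^+)^{-n-1}$ if $n<0$.
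\end{lemma}

Let $\Delta(u)=\prod_{i<j}(u_j-u_i)$, and set
\[
\sD(y)=\frac{\Delta(y)}{\prod_{k=1}^{N-1}k!},\qquad
\phi(u)=\Delta(u)\prod_{i=1}^N\varphi(u_i).
\]
Let $\cI_i$ integrate in $u_i$ from $-\infty$. Let $E_j$ increase $y_j$ by one, and put $\nabla_j=1-E_j$. Since $(-1)^k\varphi^{(k)}/\varphi$ is a monic polynomial of degree $k$,
\begin{equation}\label{eq:Iphi}
\cI^\alpha\phi(u)=\det\big[(-1)^{k-1}\Phi_{\alpha_i-k+1}(u_i)\big]_{i,k=1}^N .
\end{equation}

\begin{lemma}\label{lem:indep}
\begin{enumerate}
\item The functions $\cI^\alpha\phi$, $\alpha\in\Z_{\ge0}^N$, are linearly independent on $\Omega$.
\item For $0\le\beta\le\rho$, the lexicographically leading term of both $\nabla^\beta\sD$ and $(-\partial)^\beta\sD$ is $(-y)^{\rho-\beta}/(\rho-\beta)!$. In particular the polynomials $\nabla^\beta\sD$ are linearly independent on the strictly increasing integer vectors.
\end{enumerate}
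\end{lemma}
\begin{proof}
(a) A linear relation on $\Omega$ holds on $\R^N$ by analyticity. Differentiating it sufficiently often in each variable gives $P(\partial)\phi=0$, where the polynomial $P$ has the same coefficients as the relation. The Fourier transform gives $P=0$.

(b) The leading term of $\sD$ is $(-y)^\rho/\rho!$. Each of the two operators sends $y^\gamma$ to a combination of monomials with exponents at most $\gamma-\beta$ coordinatewise, and their coefficients of $y^{\gamma-\beta}$ agree. The first assertion follows. A polynomial vanishing at all strictly increasing integer vectors is zero.
\end{proof}

\section{Persistence of the species order: results}\label{sec:results}

\subsection{Asymptotics for general walks}
For $w\in S_N$ define
\begin{equation}\label{eq:Q}
R_w(a)=\frac{\fC_w(a,\one)}{\fC_{\hw}(\one,\one)},\qquad
Q_w=R_w(\cI)\,\phi,\qquad \kappa_w=\int_\Omega Q_w(u)\,du .
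\end{equation}
These objects depend only on $w$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $w\in S_N$, $w\ne w_0$. Then $Q_w\ge0$ on $\Omega$ and $0<\kappa_w<\infty$. There is a function $V_{\hw}:\Omega\to(0,\infty)$, depending only on the walk and on $\hw$, such that the following hold for every $y\in\Omega$.
\begin{enumerate}
\item For every bounded continuous $f$,
\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^{\theta(w)/2}\,\EE_y\Big[f\Big(\frac{x(t)-vt\one}{\sqrt t}\Big);\ \pi_t=w\Big]=V_{\hw}(y)\int_\Omega f(u)\,Q_w(u)\,du .
\end{equation}
In particular \eqref{eq:intro} holds, and the rescaled positions conditioned on $\pi_t=w$ have the limit density $Q_w/\kappa_w$.
\item The conditioned system waits in $\hw$:
\[
\lim_{\eta\downarrow0}\ \liminf_{t\to\infty}\ \PP_y\big(\pi_s=\hw\text{ for all }s\in[1/\eta,\eta t]\ \big|\ \pi_t=w\big)=1 .
\]
\end{enumerate}
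\end{theorem}

Thus two orders with the same $\hw$ have a limiting ratio of probabilities that depends on neither the walk nor the initial positions. The function $V_{\hw}$ is given in \eqref{eq:V}.

\subsection{Exact formula and amplitudes for the PushASEP}
Let a polynomial in $a,b$ act linearly on the Karlin--McGregor determinant by the rule
\begin{equation}\label{eq:action}
a^\alpha b^\beta\cdot\det\big[F_0(X_i-Y_j;t)\big]=\det\big[F_{\beta_j-\alpha_i}(X_i-Y_j;t)\big]_{i,j=1}^N .
\end{equation}
So $a_i$ sums over the $i$th final coordinate, and $b_j$ acts as $\nabla_j$ on the initial coordinates.

\begin{theorem}\label{thm:kernel}
For the PushASEP with $p\in[0,1]$, strictly increasing $X,Y\in\Z^N$, $w\in S_N$ and $t\ge0$,
\begin{equation}\label{eq:kernel}
\PP_Y\big(X(t)=X,\ \pi_t=w\big)=G_w(a,b)\cdot\det\big[F_0(X_i-Y_j;t)\big].
\end{equation}
\end{theorem}

The kernel from a word $\nu$ to a word $\nu'$ is the sum of \eqref{eq:kernel} over all $w$ with $\nu\su_w=\nu'$.

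\begin{theorem}\label{thm:push}
For the PushASEP and $w\ne w_0$, the amplitude $V_{\hw}(y)$ is the positive integer
\[
\gamma_w(Y)=\fC_{\hw}(\one,\nabla)\,\sD(Y),
\]
which does not depend on $p$. Uniformly over strictly increasing $X$ for which $u=(X-vt\one)/\sqrt t$ is bounded,
\[
t^{(N+\theta(w))/2}\,\PP_Y\big(X(t)=X,\ \pi_t=w\big)=\gamma_w(Y)\,Q_w(u)+o(1).
\]
\end{theorem}

Table~\ref{tab:three} lists the case $N=3$. We prove the exponent in \eqref{eq:main} without knowing $D_w$. Comparison with \eqref{eq:kernel} then recovers the following result of \cite{PSW}.

\begin{corollary}\label{cor:psw}
For $w\in S_N$ we have $D_w=\binom N2-\theta(w)$ and $\fC_w(a,b)=R_w(a)\,\fC_{\hw}(\one,b)$.
\end{corollary}

The factorization expresses the loss of memory during the long stay in $\hw$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\toprule
$w$ & $\hw$ & $\theta(w)$ & $\fC_w$ & $\gamma_w(Y)$ & $\kappa_w$\\
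\midrule
$123$ & $123$ & $3$ & $1$ & $\Delta(Y)/2$ & $1/(2\sqrt\pi)$\\
$213$ & $213$ & $2$ & $a_1b_1$ & $\binom{Y_3-Y_1}2-\binom{Y_2-Y_1}2$ & $3\sqrt3/(4\pi)$\\
$132$ & $132$ & $1$ & $a_1a_2b_1b_2$ & $Y_2-Y_1$ & $1/\sqrt\pi$\\
$312$ & $132$ & $1$ & $a_1^2b_1b_2$ & $Y_2-Y_1$ & $11/(16\sqrt\pi)$\\
$231$ & $231$ & $1$ & $a_1a_2b_1^2$ & $Y_3-Y_2$ & $1/\sqrt\pi$\\
\bottomrule
\end{tabular}
\caption{Three species. The first constant is Mehta's integral, and the second is evaluated in \cite[Remark~3.7]{ACLM}. The others follow from \eqref{eq:flux}, with $\Lambda_2=2/\sqrt\pi$ and $\Lambda_3=27/(8\sqrt\pi)$.}
\label{tab:three}
\end{table}

\subsection{Arbitrary words and the capture problem}
\begin{corollary}\label{cor:words}
Assume \eqref{eq:hyp}. Let $\nu\le\nu'$ be words, with $\nu'$ not weakly decreasing, and put
\[
\theta(\nu,\nu')=\min\{m(\lambda):\ \nu\le\lambda\le\nu'\}.
\]
Then, for every $y\in\Omega$,
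\[
\PP_{y,\nu}(\pi_t=\nu')\sim t^{-\theta(\nu,\nu')/2}\sum_w\kappa_wV_{\hw}(y).
\]
The sum is over the nonempty set of $w\in S_N$ with $\nu\su_w=\nu'$ and $\theta(w)=\theta(\nu,\nu')$.
\end{corollary}

This covers every transition: words not above $\nu$ have probability zero, and the decreasing rearrangement has probability tending to one.

\begin{corollary}[Universality of the capture exponent]\label{cor:capture}
Assume \eqref{eq:hyp}, let $M=N-1$, and let $\tau$ be the time of the first exchange from the word $1\cdots12$. There is a function $V:\Omega\to(0,\infty)$ such that
\[
\PP_y(\tau>t)\sim V(y)\,t^{-M/2}\int_\Omega \cI_1^{M-1}\cI_2^{M-2}\cdots\cI_{M-1}\phi(u)\,du .
\]
The normalized integrand is the conditional limit density of the rescaled positions. In particular $\EE_y\tau<\infty$ if and only if $M\ge3$.
\end{corollary}

The integrand is the profile found for the PushASEP in \cite[Theorem~3.10]{ACLM}. When the steps are nonpositive, the gaps are the contents of $M$ critically loaded fluid queues in series, and $\tau$ ends the busy period of the last one.

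\subsection{Two times and total crossing}
For $z\le w$ in $S_N$ and $y\in\Omega^\circ$ put
\[
g_{z,w}(y)=\sum_{w':\,z\su_{w'}=w}\ \int_\Omega G_{w'}(\cI,-\partial_y)\det\big[\varphi(u_i-y_j)\big]\,du .
\]

\begin{corollary}\label{cor:twotime}
Assume \eqref{eq:hyp}. For $0<s<1$ and $z\le w$ with $z\ne w_0$, the function $g_{z,w}$ is strictly positive and
\[
\PP_y\big(\pi_{\lfloor st\rfloor}=z,\ \pi_t=w\big)\sim\frac{V_{\widehat z}(y)}{(st)^{\theta(z)/2}}\int_\Omega Q_z(u)\,g_{z,w}\Big(\sqrt{\tfrac s{1-s}}\,u\Big)\,du .
\]
\end{corollary}

The joint tail of two overtaking times is a finite sum of such probabilities. This gives the asymptotics asked for in the second question of \cite[Section~7]{ACLM}.

Let $\Lambda_n$ be the mean largest eigenvalue of the $n\times n$ Gaussian unitary ensemble, with density proportional to $e^{-\operatorname{tr}H^2/2}$.

\begin{corollary}[Total crossing]\label{cor:total}
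For the PushASEP with $p\in[0,1]$,
\[
\PP_Y(\pi_t\ne w_0)\sim\frac1{2\sqrt t}\sum_{j=1}^{N-1}\Lambda_{N-j+1}\,(Y_{j+1}-Y_j).
\]
\end{corollary}

\section{Method: lattice and Brownian transition probabilities}\label{sec:method}

\subsection{Proof of Theorem~\ref{thm:kernel}}
Fix a strictly increasing $X$. For every $Y\in\Z^N$, ordered or not, set
\[
K_t(Y)=\bG(a,b)\cdot\det[F_0(X_i-Y_j;t)]\in\mathcal H .
\]
We show that $K_t(Y)=\EE_Y[\su_{\pi_t};X(t)=X]$ for strictly increasing $Y$.

\emph{The backward equation.} By \eqref{eq:F},
\begin{equation}\label{eq:free}
\partial_tK_t(Y)=\sum_{j=1}^N\big[pK_t(Y+e_j)+qK_t(Y-e_j)-K_t(Y)\big].
\end{equation}
Multiplying the first identity of Lemma~\ref{lem:YB} by $\bT_j(b_j)$ shows that $\bT_j(b_{j+1})\bG(a,b)$ is symmetric in $b_j,b_{j+1}$. Each determinant $\det[F_{-\alpha_i}(X_i-Y_j)]$ is antisymmetric in $Y$. Hence $\bT_j(\nabla_{j+1})K_t$ is antisymmetric in $Y_j,Y_{j+1}$. Since $\bT_j(\nabla_{j+1})=1-\su_jE_{j+1}$, we obtain
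\begin{equation}\label{eq:bc}
K_t(Y)=\su_jK_t(Y+e_{j+1})\qquad\text{whenever }Y_j=Y_{j+1}.
\end{equation}
Let $Y$ be strictly increasing, and let the consecutive block containing rank $j$ end at rank $k$. Repeated use of \eqref{eq:bc} gives
\[
K_t(Y+e_j)=\su_j\cdots\su_{k-1}K_t(Y+e_j+\dots+e_k).
\]
If $Y_{j+1}=Y_j+1$, it also gives $K_t(Y-e_{j+1})=\su_jK_t(Y)$. By Remark~\ref{rem:push}, \eqref{eq:free} is therefore the backward equation of the PushASEP.

\emph{The initial condition.} The number $F_n(k;0)$ is the coefficient of $\zeta^k$ in the power series $(1-\zeta)^n$. Put $b_j=1-\zeta_j$ and $a_i^\sigma=1/b_{\sigma(i)}$. Then $K_0(Y)$ is the sum over $\sigma\in S_N$ of $\operatorname{sgn}(\sigma)$ times the coefficient of
\[
\prod_i\zeta_{\sigma(i)}^{\,X_i-Y_{\sigma(i)}}\quad\text{in}\quad \bG(a^\sigma,b).
\]
By Lemma~\ref{lem:YB}, the identity permutation contributes $\one_{\{X=Y\}}$.

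Let $\sigma\ne\id$, and sort $(b_{\sigma(1)},\dots,b_{\sigma(N)})$ into $b$ by adjacent exchanges. The same lemma writes $\bG(a^\sigma,b)$ as a product of factors $\bT_j(b_k/b_l)$, one for each pair of letters $k<l$ inverted in $\sigma$. Take $k$ to be the least letter moved by $\sigma$, and let $\sigma(r)=k$. The product is a polynomial of degree at most $r-k$ in $\zeta_k$. A nonzero coefficient thus requires both $X_r-Y_k\le r-k$ and $X_k\ge Y_{\sigma(k)}$. For strictly increasing $X,Y$ the second inequality gives $X_r\ge X_k+r-k>Y_k+r-k$, contradicting the first. So $K_0(Y)=\one_{\{X=Y\}}$.

By \eqref{eq:F}, $K_s(Y)$ grows at most exponentially in $\|Y\|$, locally uniformly in $s$. The number of attempts is Poisson, and each changes every coordinate by at most one. Dynkin's formula therefore shows that $s\mapsto\EE_Y[\su_{\pi_s}K_{t-s}(X(s))]$ is constant on $[0,t]$. Its values at the two endpoints give the theorem.\qed

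\subsection{Comparison of driving paths}
From now on we centre the walks. Subtracting $vt$ from all of them translates the system and changes no push. Discrete-time paths are extended to be constant between integers.

In terms of the \emph{input} $\omega=y+W$, Definition~\ref{def:model} reads
\begin{equation}\label{eq:skor}
x_1=\omega_1,\qquad x_{i+1}=\omega_{i+1}+L_i,\qquad L_i(t)=\sup_{s\le t}\big(x_i(s)-\omega_{i+1}(s)\big)^+ ,
\end{equation}
and the pushes at bond $i$ are the jumps of $L_i$. We put $L_0=0$ and call $x_{i+1}-x_i$ \emph{gap} $i$. These formulas also apply to continuous inputs, for which $\{\tau_A>t\}$ means $\{L_i(t)=0\text{ for all }i\in A\}$. The \emph{Brownian system}, with law $\PP^B$, has input $y+B$, where $B$ is a standard Brownian motion in $\R^N$.

Given $A$, let $\bc$ have coordinates $c_i=\#\{k\in A:k<i\}$. Adding $\bc$ to a configuration increases each gap in $A$ by one and fixes the other gaps.

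\begin{lemma}\label{lem:compare}
Let $\omega,\omega'$ be inputs starting in $\Omega$, with $\|\omega-\omega'\|\le\delta$ on $[0,t]$.
\begin{enumerate}
\item On $[0,t]$ we have $\|x-x'\|\le2N\delta$ and $\|L-L'\|\le2N\delta$.
\item If $\tau_A>t$ for $\omega$, then $\tau_A>t$ for $\omega'+4N\delta\bc$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induction in \eqref{eq:skor} gives $|x_i-x_i'|\le(2i-1)\delta$ and $|L_i-L_i'|\le2i\delta$. This is (a).

For (b), cut both systems by setting $L_i=0$ for $i\in A$. The first system is unchanged on $[0,t]$, and (a) applies to each block. The gaps in $A$ of the second cut system are therefore at least $-4N\delta$. Adding $4N\delta\bc$ translates its blocks and makes these gaps nonnegative. The translated system then solves \eqref{eq:skor} with $L_i=0$ for $i\in A$.
\end{proof}

Comparison with the constant input $y$, followed by the Doob and Rosenthal inequalities, gives for $t\ge1$ and every $k$
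\begin{equation}\label{eq:moments}
\|x(t)-y\|\le2N\sup_{s\le t}\|W(s)\|,\qquad \EE\sup_{s\le t}\|W(s)\|^k\le C_kt^{k/2}.
\end{equation}
The first inequality holds for all $t$, and both hold for the Brownian system.

\begin{lemma}\label{lem:inv}
For $y\in\Omega^\circ$, $T>0$ and any initial word $\nu$, the Brownian system has an almost surely defined word $\pi_T$ with the following properties.
\begin{enumerate}
\item If $y^t/\sqrt t\to y$ and $T_t/t\to T$, then the law of $(x(T_t)/\sqrt t,\pi_{T_t})$ under $\PP_{y^t,\nu}$ converges to that of $(x(T),\pi_T)$ under $\PP^B_{y,\nu}$.
\item Almost surely $x(T)\in\Omega^\circ$. For $\nu=\id$, $\chi_A(\su_{\pi_T})=\one_{\{\tau_A>T\}}$.
\item $\PP^B_{y,\nu}(\pi_T=\nu')>0$ for every $\nu'\ge\nu$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app:inv}.

\subsection{The Brownian kernel}
For a set of bonds $A$, with $d=d(A)$ and $m=m(A)$, put
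\[
h_A=(-\partial)^d\sD,\qquad Q^A=\cI^d\phi .
\]
The polynomial $h_A$ is translation invariant and homogeneous of degree $m$. For $i\in A$ we have $d_i=d_{i+1}$, so $h_A$ vanishes on the face $y_i=y_{i+1}$.

\begin{proposition}\label{prop:BM}
\begin{enumerate}
\item For $y\in\Omega^\circ$ and $u\in\Omega$,
\[
\PP^B_y\big(x(1)\in du,\ \pi_1=w\big)=G_w(\cI,-\partial_y)\det[\varphi(u_i-y_j)]\,du.
\]
\item For $y\in\Omega$, $t>0$ and measurable $f$ with $|f|\le1$,
\begin{equation}\label{eq:BM}
\Big|\EE^B_y\big[f(x(t)/\sqrt t);\tau_A>t\big]-t^{-m/2}h_A(y)\int_\Omega fQ^A\Big|\le C\Big(\frac{\|y\|}{\sqrt t}\Big)^{m+1}.
\end{equation}
\item $Q^A\ge0$ on $\Omega$, $0<\int_\Omega Q^A<\infty$, and $h_A>0$ on $\Omega^\circ$.
\item $\EE^B_y[h_A(x(t));\tau_A>t]=h_A(y)$ for $y\in\Omega$ and $t>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $Y/\sqrt t\to y$ in \eqref{eq:kernel}. Since $|\alpha|=|\beta|$, multiplying \eqref{eq:action} by $t^{N/2}$ is the same as normalizing each entry as in Lemma~\ref{lem:llt}. The limit is $\det[\Phi_{\alpha_i-\beta_j}(u_i-y_j)]$, uniformly on compact sets. Sum against a compactly supported continuous function and use Lemma~\ref{lem:inv}(a).

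(b) Apply $\chi_A$ to (a). By \eqref{eq:char} and Lemma~\ref{lem:inv}(b), the density of $x(1)$ on $\{\tau_A>1\}$ is
\begin{equation}\label{eq:kA}
k_A(y,u)=(-\partial_y)^d\det\big[\Phi_{d_i}(u_i-y_j)\big].
\end{equation}
For bounded $y$, each $y$-derivative of this determinant is bounded by
\begin{equation}\label{eq:env}
C(1+\|u\|)^Ce^{-u_1^--u_N^+}.
\end{equation}
Indeed, the entries grow at most polynomially and have exponentially small left tails. The last row also has exponentially small right tails, because $d_N=0$. On $\Omega$ we have $u_1^-+u_N^+\ge\|u\|$, so \eqref{eq:env} is integrable.

Formula \eqref{eq:kA} extends to $y\in\partial\Omega$. To see this, choose $y'\in\Omega^\circ$ within $\delta$ of $y$, and test against a nonnegative bounded Lipschitz function. Lemma~\ref{lem:compare} bounds the expectation from $y$ above by that from $y'+4N\delta\bc$, up to $O(\delta)$. Let $\delta\downarrow0$. If a gap of $y$ in $A$ vanishes, then $k_A(y,\cdot)=0$ and this suffices. Otherwise $y'-4N\delta\bc\in\Omega^\circ$ for small $\delta$, and this point gives the matching lower bound.

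The determinant in \eqref{eq:kA} is antisymmetric in $y$. By Cauchy--Binet and \eqref{eq:Iphi}, its Taylor expansion at $y=0$ starts with $\sD(y)Q^A(u)$. Hence, for $\|y\|\le1$, the difference $|k_A(y,u)-h_A(y)Q^A(u)|$ is at most $\|y\|^{m+1}$ times \eqref{eq:env}. Brownian scaling proves \eqref{eq:BM} for $\|y\|\le\sqrt t$. For larger $y$ the bound is trivial.

(c) Letting $t\to\infty$ in (b) shows that $h_A(y)Q^A(u)\ge0$ on $\Omega\times\Omega$. By Lemma~\ref{lem:indep}, $Q^A$ is not identically zero, and $h_A(y)>0$ when $-y_1\gg\dots\gg-y_N\gg1$. So both functions are nonnegative. The polynomial $h_A$ is a derivative of the harmonic polynomial $\sD$. The minimum principle makes it strictly positive on $\Omega^\circ$.

(d) Multiply $\PP^B_y(\tau_A>t+s)=\EE^B_y[\PP^B_{x(t)}(\tau_A>s);\tau_A>t]$ by $s^{m/2}$. Let $s\to\infty$, using \eqref{eq:BM} and \eqref{eq:moments}.
\end{proof}

\section{Proofs of the persistence results}\label{sec:proofs}
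Write $\br y=1+y_N-y_1$. Constants $C$ may depend on $N$, the walk and fixed exponents, but not on positions or times.

\subsection{The time spent in one order}
\begin{proposition}\label{prop:one}
Assume \eqref{eq:hyp}. Let $A\ne\emptyset$ and $m=m(A)$. There is a translation-invariant function $V^A:\Omega\to[0,\infty)$ such that, for all $y\in\Omega$:
\begin{enumerate}
\item $|V^A(y)-h_A(y)|\le C\br y^{m-1/2}$;
\item $\PP_y(\tau_A>t)\le C\br y^m\,t^{-m/2}$ for all $t>0$;
\item $t^{m/2}\,\EE_y[f(x(t)/\sqrt t);\tau_A>t]\to V^A(y)\int_\Omega fQ^A$ for bounded continuous $f$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\tau=\tau_A$ and $h=h_A$, and fix $\eps=1/(20m)$. For each $t\ge1$ and each $K$, one can couple $W$ and $B$ so that
\begin{equation}\label{eq:KMT}
\PP\Big(\sup_{s\le t}\|W(s)-B(s)\|>t^\eps\Big)\le C_Kt^{-K}.
\end{equation}
At integer times this is the Koml\'os--Major--Tusn\'ady bound \cite[Theorem~4]{KMT}: with a finite moment of order $k>\max(3,1/\eps)$, the probability is at most $Ct^{1-k\eps}$. Oscillations within unit intervals satisfy the same bound by \eqref{eq:moments}.

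\emph{Step 1: three consequences of the coupling.} Run the walk system $x$ from $y$, and Brownian systems $x^\pm$ from $y^\pm=y\pm4Nt^\eps\bc$. If $y^-\notin\Omega$, regard $x^-$ as killed at once and replace $h(y^-)$ by $0$. Outside the event in \eqref{eq:KMT}, Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:sandwich}
\one_{\{\tau^->t\}}\le\one_{\{\tau>t\}}\le\one_{\{\tau^+>t\}},\qquad \|x(t)-x^\pm(t)\|\le Ct^\eps .
\end{equation}
Put $\varrho=\|y\|+t^\eps$. Then
\begin{equation}\label{eq:hLip}
|h(y^\pm)-h(y)|\le Ct^\eps\varrho^{m-1}.
\end{equation}
This includes the case $y^-\notin\Omega$, since the segment from $y$ to $y^-$ then meets a face on which $h=0$.

Let $f$ be $1$-Lipschitz with values in $[0,1]$. For $t\ge1$ and $y\in\Omega$ we claim that
\begin{align}
\PP_y(\tau>t)&\le C\varrho^m\,t^{-m/2},\label{eq:E1}\\
\big|\EE_y[h(x(t));\tau>t]-h(y)\big|&\le Ct^{\eps-1/2}(\|y\|+\sqrt t)^m,\label{eq:E2}\\
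\Big|t^{m/2}\EE_y[f(x(t)/\sqrt t);\tau>t]-h(y)\int_\Omega fQ^A\Big|&\le C\big(t^\eps\varrho^{m-1}+t^{-1/2}\varrho^{m+1}\big).\label{eq:E3}
\end{align}
In each case the exceptional event is negligible for large $K$, by \eqref{eq:KMT}, \eqref{eq:moments} and the Cauchy--Schwarz inequality.

The estimate \eqref{eq:BM} implies $\PP(\tau^+>t)\le C\varrho^mt^{-m/2}$, which gives \eqref{eq:E1}. Since $h$ and $f$ are nonnegative, \eqref{eq:sandwich} bounds the other two expectations above and below by the same expressions with $\tau^\pm$ in place of $\tau$. In \eqref{eq:E2}, replacing $h(x(t))$ by $h(x^\pm(t))$ costs at most $Ct^\eps(\|y\|+\sqrt t)^{m-1}$ in expectation. Proposition~\ref{prop:BM}(d) and \eqref{eq:hLip} then finish the proof. In \eqref{eq:E3}, the corresponding replacement costs at most $Ct^{\eps-1/2}\varrho^m$, and we conclude by \eqref{eq:BM} and \eqref{eq:hLip}.

\emph{Step 2: the amplitude.} By translation assume $y_1=0$. For an integer $n\ge\br y^2$, the event $\|x(n)\|>2n^{1/2+\eps}$ has probability $O(n^{-K})$ for every $K$, by \eqref{eq:moments}. Splitting on this event and using \eqref{eq:E1} gives, for each fixed $k\ge0$,
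\begin{equation}\label{eq:E4}
\EE_y\big[(\|x(n)\|+\sqrt n)^k;\ \tau>n\big]\le C\br y^m\,n^{(k-m)/2+(k+m)\eps}.
\end{equation}
Set $H_n(y)=\EE_y[h(x(n));\tau>n]$. The Markov property at $n$, \eqref{eq:E2} and \eqref{eq:E4} give
\[
|H_{2n}(y)-H_n(y)|\le C\br y^m\,n^{-1/2+(2m+1)\eps}\le C\br y^m\,n^{-1/4}.
\]
Thus $V^A(y)=\lim_jH_{2^j}(y)$ exists, and
\begin{equation}\label{eq:HV}
|H_n(y)-V^A(y)|\le C\br y^m\,n^{-1/4}\qquad\text{for every power of two }n\ge\br y^2 .
\end{equation}
Taking the least such $n$ and applying \eqref{eq:E2} proves (a).

\emph{Step 3: the asymptotics.} Suppose that $t\ge16\br y^4$, and choose a power of two $n$ with $\sqrt t\le n<2\sqrt t$. Then $\br y^2\le n\le t/2$ and $t^\eps\le n^{2\eps}\le\sqrt n$. Apply \eqref{eq:E3} from $x(n)$ for the time $t-n$, and take expectations on $\{\tau>n\}$. By \eqref{eq:E4} with $k=m\mp1$, each of the two error terms is at most $C\br y^mn^{-1/2+(2m+1)\eps}$. With \eqref{eq:HV} this yields
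\[
\Big|(t-n)^{m/2}\,\EE_y\big[f(x(t)/\sqrt{t-n});\tau>t\big]-V^A(y)\int_\Omega fQ^A\Big|\le C\br y^m\,t^{-1/8}.
\]
Bounded Lipschitz functions determine weak convergence, and $n/t\to0$, so (c) follows. Taking $f=1$ gives (b) in this range of $t$. For $1\le t<16\br y^4$ we have $t^\eps\le2\br y$, and (b) follows from \eqref{eq:E1}. For $t<1$ it is trivial.
\end{proof}

To pass from one order to the next, we need the size of the configuration at an exchange.

\begin{lemma}\label{lem:stop}
Let $A\ne\emptyset$, $m=m(A)$ and $T\ge1$. Then
\begin{align}
\EE_y\big[\tau_A^{r/2}+\br{x(\tau_A)}^r\big]&\le C\br y^r&&(1\le r<m),\label{eq:sub}\\
\EE_y\big[\br{x(\tau_A\wedge T)}^r\big]&\le C\br y^r\,T^{(r-m)/2}&&(r>m).\label{eq:super}
\end{align}
\end{lemma}
\begin{proof}
The moment of $\tau_A$ is bounded by integrating Proposition~\ref{prop:one}(b). Let $O_k$ be the supremum of $\|W(s)-W(2^k)\|$ over $2^k\le s\le2^{k+1}$. For $1\le T\le\infty$, \eqref{eq:moments} gives
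\[
\br{x(\tau_A\wedge T)}\le\br y+4N\Big(\sup_{s\le1}\|W(s)\|+\sum_{k\ge0:\,2^k<T}O_k\one_{\{\tau_A>2^k\}}\Big).
\]
The two factors in the $k$th summand are independent. Its $L^r$ norm is therefore at most
\[
C\,2^{k/2}\min\{1,\br y2^{-k/2}\}^{m/r}.
\]
For $r<m$ the sum of these bounds over all $k$ is at most $C\br y$. For $r>m$ the sum over $2^k<T$ is at most $C\br y\,T^{(1-m/r)/2}$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Passage through the cheapest order}
We first prove the main theorem without identifying the limit measure.

\begin{proposition}\label{prop:soft}
Theorem~\ref{thm:main}\textup{(a),(b)} hold, with $V_{\hw}$ strictly positive and finite, if $Q_w(u)\,du$ is replaced by a certain finite nonzero measure $\mu_w$ on $\Omega$. This measure does not depend on the walk, and $\mu_{\hw}(du)=Q^{A(\hw)}(u)\,du$.
\end{proposition}
\begin{proof}
Put
\[
A=A(\hw),\qquad m=\theta(w)=m(A)\ge1,\qquad r=m+\tfrac12,\qquad \cZ=\{z:z\le w\}\setminus\{\hw\}.
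\]
Let $\tau_*$ be the first time $t\ge0$ at which $\pi_t\notin\cZ$. By Lemma~\ref{lem:bottle}, every $z\in\cZ$ has $m(z)>r$. The word changes at most $\binom N2$ times. Applying \eqref{eq:sub} successively at these changes gives, from every initial permutation $z$,
\begin{equation}\label{eq:exit}
\EE_{y,z}\big[\tau_*^{r/2}+\br{x(\tau_*)}^r\big]\le C\br y^r .
\end{equation}

\emph{Step 1: starting from $\hw$.} Let $0<\eta\le\frac12$ and $T=\lfloor\eta t\rfloor\ge1$. On $\{\tau_A\le T,\ \pi_t=w\}$ the word lies in $\cZ$ throughout $[\tau_A,t]$, an interval of length at least $t/2$. The strong Markov property, \eqref{eq:exit} and \eqref{eq:super} give
\begin{equation}\label{eq:early}
\PP_{y,\hw}(\tau_A\le T,\ \pi_t=w)\le Ct^{-r/2}\,\EE_y\br{x(\tau_A\wedge T)}^r\le C\eta^{1/4}\br y^r\,t^{-m/2}.
\end{equation}
Taking $\eta=\frac12$ and adding Proposition~\ref{prop:one}(b), we obtain
\begin{equation}\label{eq:dom}
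\PP_{y,\hw}(\pi_t=w)\le C\br y^r\,t^{-m/2}\qquad(t>0).
\end{equation}

On $\{\tau_A>T\}$ apply the Markov property at $T$. By Proposition~\ref{prop:one}(c), $T^{m/2}$ times the law of $x(T)/\sqrt T$ on this event converges to $V^A(y)Q^A(u)\,du$, which does not charge $\partial\Omega$. By Lemma~\ref{lem:inv}(a), the conditional expectations of the future converge along every sequence of rescaled states with a limit in $\Omega^\circ$. The extended continuous mapping theorem therefore gives
\begin{equation}\label{eq:late}
t^{m/2}\,\EE_{y,\hw}\big[f(x(t)/\sqrt t);\ \pi_t=w,\ \tau_A>T\big]\longrightarrow V^A(y)\,\mu_{w,\eta}(f),
\end{equation}
where
\[
\mu_{w,\eta}(f)=\eta^{-m/2}\int_\Omega Q^A(u)\,\EE^B_{\sqrt\eta\,u,\hw}\big[f(x(1-\eta));\ \pi_{1-\eta}=w\big]\,du .
\]
These measures do not depend on the walk, and they are nonzero by Lemma~\ref{lem:inv}(c).

By Propositions~\ref{prop:one}(a) and~\ref{prop:BM}(c), $V^A(y)>0$ at every sufficiently large multiple of an interior point. For such $y$, \eqref{eq:late} shows that $\mu_{w,\eta}$ increases as $\eta\downarrow0$, and \eqref{eq:dom} bounds its mass. Let $\mu_w$ be the limit. Combining \eqref{eq:early} and \eqref{eq:late} gives, for every $y\in\Omega$,
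\begin{equation}\label{eq:fromhat}
t^{m/2}\,\EE_{y,\hw}\big[f(x(t)/\sqrt t);\ \pi_t=w\big]\longrightarrow V^A(y)\,\mu_w(f).
\end{equation}
For $w=\hw$ the event is $\{\tau_A>t\}$, so $\mu_{\hw}(du)=Q^A(u)\,du$.

\emph{Step 2: starting from the identity.} By \eqref{eq:exit}, $\PP_y(\tau_*>t/2)=o(t^{-m/2})$. On $\{\pi_t=w,\ \tau_*\le t/2\}$ we have $\pi_{\tau_*}\le w$, and hence $\pi_{\tau_*}=\hw$. Apply the strong Markov property at $\tau_*$. After multiplication by $t^{m/2}$, the conditional expectation converges by \eqref{eq:fromhat}. It is dominated by $C\|f\|_\infty\br{x(\tau_*)}^r$ by \eqref{eq:dom}, and this bound is integrable by \eqref{eq:exit}. This proves part (a), with
\begin{equation}\label{eq:V}
V_{\hw}(y)=\EE_y\big[V^A(x(\tau_*));\ \pi_{\tau_*}=\hw\big]<\infty .
\end{equation}
All orders strictly below $\hw$ lie in $\cZ$. So $\{\pi_{\tau_*}=\hw\}$ is the event that $\hw$ is visited, and on it $\tau_*$ is the entrance time. Thus \eqref{eq:V} depends on $w$ only through $\hw$.

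\emph{Step 3: positivity.} For each bond $i$ there is an event of positive probability, in one unit of time, on which no push occurs, no gap ends smaller, gap $i$ increases by at least a fixed $c>0$, and every gap increases by at most $C$.

In discrete time, choose disjoint compact intervals $J_-<J_+$ charged by the step law. Require the increments to be weakly increasing in the rank, with the first $i$ in $J_-$ and the others in $J_+$. This has positive probability by exchangeability. In the compound Poisson case, choose a compact interval $J\not\ni0$ charged by the jump measure. If $J$ is positive, let ranks $N,N-1,\dots,i+1$ jump once each, in this order. If it is negative, use ranks $1,\dots,i$ instead. Require jumps in $J$ of weakly decreasing absolute size, and no other jumps.

Repeat each of these events $n$ times. There is then a compact set $\mathcal K\subset\Omega^\circ$ such that, for every $n\ge1$, the system has positive probability of being in the order $\id$ with $(x-x_1\one)/n\in\mathcal K$ at time $(N-1)n$. For large $n$ we claim that
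\[
\EE_{x,\id}\big[V^A(x(n^2));\ \pi_{n^2}=\hw\big]>0\qquad\text{for every }x\in n\mathcal K .
\]
Otherwise the expectation vanishes along a sequence with $x/n\to u\in\mathcal K$. By Proposition~\ref{prop:one}(a), $n^{-m}V^A(n\,\cdot)\to h_A$ locally uniformly. Lemma~\ref{lem:inv}(a) and Fatou's lemma then give $\EE^B_u[h_A(x(1));\pi_1=\hw]=0$. This contradicts Lemma~\ref{lem:inv}(b),(c) and Proposition~\ref{prop:BM}(c).

Consequently $\EE_y[V^A(x(T_0));\pi_{T_0}=\hw]>0$ for some deterministic $T_0$. The Markov property at $T_0$, Proposition~\ref{prop:one}(c) and Fatou's lemma give $\liminf t^{m/2}\PP_y(\pi_t=\hw)>0$. Step~2, applied to $\hw$, shows that $V_{\hw}(y)>0$.

\emph{Step 4: the conditioned path.} The domination in Step~2 gives
\[
\limsup_{t\to\infty}t^{m/2}\,\PP_y(\pi_t=w,\ \tau_*>1/\eta)\le C\,\EE_y\big[\br{x(\tau_*)}^r;\ \tau_*>1/\eta\big],
\]
which tends to zero with $\eta$. Next let $\eta\le\frac14$, and apply \eqref{eq:early} at time $\tau_*$ with $2\eta$ in place of $\eta$. For large $t$, the probability that $\pi_t=w$, $\tau_*\le1/\eta$ and $\hw$ is left by time $\eta t$ is at most $C\eta^{1/4}\br y^rt^{-m/2}$. Dividing both bounds by $\PP_y(\pi_t=w)$ proves part (b).
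\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:push} and Corollary~\ref{cor:psw}}
Since $\mu_w$ does not depend on the walk, we may compute it for the PushASEP. By translation assume that all $Y_j\ge0$. For $k\ge0$,
\[
F_n(X_i-k)=\sum_{l=0}^k(-1)^l\binom kl F_{n+l}(X_i).
\]
Cauchy--Binet therefore expands \eqref{eq:action} as the finite sum
\begin{equation}\label{eq:CB}
\det\big[F_{\beta_j-\alpha_i}(X_i-Y_j)\big]=\sum_{0\le l_1<\dots<l_N}\Big(\nabla^\beta\det\Big[\binom{Y_j}{l_k}\Big]_{j,k}\Big)\det\big[(-1)^{l_k}F_{l_k-\alpha_i}(X_i)\big]_{i,k}.
\end{equation}
Put $u=(X-vt\one)/\sqrt t$. By Lemma~\ref{lem:llt}, the last determinant times $t^{(N+|l|-|\alpha|)/2}$ converges uniformly for bounded $u$. It is bounded by \eqref{eq:env}, because $\alpha_N=0$.

The least value of $|l|$ is $\binom N2$, attained only at $l=(0,\dots,N-1)$. For this $l$ the binomial determinant is $\sD(Y)$, and the limit of the other one is $\cI^\alpha\phi(u)$ by \eqref{eq:Iphi}. Let $\theta'=\binom N2-D_w$. Theorem~\ref{thm:kernel} and \eqref{eq:mono} now give
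\begin{equation}\label{eq:top}
t^{(N+\theta')/2}\,\PP_Y\big(X(t)=X,\ \pi_t=w\big)=\fC_w(\cI,\nabla)\big[\phi(u)\sD(Y)\big]+o(1).
\end{equation}
The bound \eqref{eq:env} permits summation over $X$ against bounded continuous functions of $u$.

The limit in \eqref{eq:top} is not identically zero in $(u,Y)$, by Lemma~\ref{lem:indep}. If $\theta'<\theta(w)$, Proposition~\ref{prop:soft} would force it to vanish. If $\theta'>\theta(w)$, then \eqref{eq:top} would force the limit in Proposition~\ref{prop:soft} to vanish. Hence $\theta'=\theta(w)$ and
\begin{equation}\label{eq:match}
\fC_w(\cI,\nabla)\big[\phi(u)\sD(Y)\big]\,du=V_{\hw}(y)\,\mu_w(du)
\end{equation}
for every strictly increasing $Y\in\Z^N$.

Write $\fC_w=\sum_\alpha a^\alpha c_{w,\alpha}(b)$ and $d=d(A(\hw))$. First apply \eqref{eq:match} to $\hw$, whose limit measure has density $\cI^d\phi$. Lemma~\ref{lem:indep} gives $c_{\hw,\alpha}=0$ for $\alpha\ne d$, and
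\[
V_{\hw}(y)=c_{\hw,d}(\nabla)\sD(Y)=\fC_{\hw}(\one,\nabla)\sD(Y)=\gamma_w(Y).
\]
This is an integer, since $\sD$ is a determinant of binomial coefficients.

Next apply \eqref{eq:match} to $w$ at one fixed $Y$. It shows that $\mu_w$ has a density $\sum_\alpha r_\alpha\cI^\alpha\phi$. For all $Y$, Lemma~\ref{lem:indep}(a) then gives $c_{w,\alpha}(\nabla)\sD=r_\alpha c_{\hw,d}(\nabla)\sD$. Part (b) of that lemma gives $c_{w,\alpha}=r_\alpha c_{\hw,d}$. Thus
\[
\fC_w(a,b)=\Big(\sum_\alpha r_\alpha a^\alpha\Big)\,\fC_{\hw}(\one,b).
\]
Setting $b=\one$ identifies the first factor as $R_w$, so $\mu_w(du)=Q_w(u)\,du$. Together with Proposition~\ref{prop:soft} and \eqref{eq:top}, this proves both theorems and the corollary for $w\ne w_0$. The only pipe dream for $w_0$ is the set of all cells, so $\fC_{w_0}=a^\rho b^\rho$ and the corollary holds there too.\qed

\subsection{Proofs of Corollaries~\ref{cor:words}--\ref{cor:total}}
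\begin{proof}[Proof of Corollary~\ref{cor:words}]
The pushes do not depend on the word. Hence $\PP_{y,\nu}(\pi_t=\nu')$ is the sum of $\PP_y(\pi_t=w)$ over all $w$ with $\nu\su_w=\nu'$, and $w_0$ is not among them. All amplitudes are positive. It remains to show that the least $\theta(w)$ in this sum is $\theta(\nu,\nu')$.

Given such a $w$, put $\lambda=\nu\su_{\hw}$, so that $\nu\le\lambda\le\nu'$. If $\su_i$ fixes $\hw$, it fixes $\lambda$. So $A(\lambda)\subset A(\hw)$ and $m(\lambda)\le\theta(w)$.

Conversely, given $\nu\le\lambda\le\nu'$, choose $z$ with the most inversions subject to $\nu\su_z=\lambda$. If $\su_i$ fixes $\lambda$, it fixes $z$ by maximality. So $m(z)\le m(\lambda)$. Some $w\ge z$ has $\nu\su_w=\nu'$, and $\theta(w)\le m(z)$ by Lemma~\ref{lem:bottle}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:capture}]
Apply Proposition~\ref{prop:one}(c) with $A=\{M\}$, for which $d=(M-1,\dots,1,0,0)$. The amplitude is positive by Corollary~\ref{cor:words} with $\nu=\nu'=1\cdots12$.
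\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twotime}]
By Proposition~\ref{prop:BM}(a) and Lemma~\ref{lem:inv}(c), $g_{z,w}(y)=\PP^B_{y,z}(\pi_1=w)>0$. Apply the Markov property at $\lfloor st\rfloor$, Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:inv}(a), as in \eqref{eq:late}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
By \eqref{eq:char} with $A=\emptyset$,
\[
\sum_{w\ne w_0}G_w=\prod_{i+j\le N}a_ib_j-\prod_{i+j\le N}(a_ib_j-1).
\]
The top homogeneous part is $\sum_{i+j\le N}a^{\rho-e_i}b^{\rho-e_j}$. The expansion \eqref{eq:CB} gives
\[
\sqrt t\,\PP_Y(\pi_t\ne w_0)\longrightarrow\sum_{j=1}^{N-1}\nabla^{\rho-e_j}\sD(Y)\int_\Omega(\partial_1+\dots+\partial_{N-j})\,\cI^\rho\phi(u)\,du .
\]
The polynomial $\nabla^{\rho-e_j}\sD$ has degree one, is antisymmetric in $Y_j,Y_{j+1}$, and has leading term $-Y_j$. It therefore equals $Y_{j+1}-Y_j$. We finish by showing that
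\begin{equation}\label{eq:flux}
\int_\Omega(\partial_1+\dots+\partial_k)\,\cI^\rho\phi(u)\,du=\tfrac12\Lambda_{k+1}.
\end{equation}

By Proposition~\ref{prop:BM}(b) with $A=\emptyset$, $\cI^\rho\phi$ is the density of $x(1)$ for the Brownian system started at $0$. Take the gaps and $u_N$ as coordinates. The vector field in \eqref{eq:flux} is minus the derivative in gap $k$. The integral is thus $\psi(0)$, where $\psi$ is the bounded continuous density on $[0,\infty)$ of that gap at time $1$.

The gap process is $g=B_{k+1}-B_k+L_k-L_{k-1}$. It\^o's formula for $\delta e^{-g/\delta}$ gives
\[
O(\delta)=-\EE L_k(1)+\EE\int_0^1e^{-g/\delta}\,dL_{k-1}+\int_0^1\EE\big[\delta^{-1}e^{-g(s)/\delta}\big]\,ds .
\]
Let $\delta\downarrow0$. The middle term tends to zero, because two gaps never vanish together at a positive time (Appendix~\ref{app:inv}). By scaling, the last term tends to $\int_0^1\psi(0)s^{-1/2}ds=2\psi(0)$. Hence $2\psi(0)=\EE L_k(1)=\EE x_{k+1}(1)$. By \eqref{eq:skor}, $x_{k+1}(1)$ is the Brownian last-passage value across $k+1$ lines. It has the law of the largest eigenvalue of the Gaussian unitary ensemble of size $k+1$ \cite{Bar,GTW}.
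\end{proof}

\section{Conclusions and open questions}\label{sec:open}
For fixed $N$, every attainable unsorted order has a probability that decays as a pure power of $t$, with an exponent read off from the words. For distinct species started in increasing order, the step law and the initial positions enter only through $V_{\hw}$. The exponent and the conditional profile are determined by the top homogeneous part of a Grothendieck polynomial.

We leave three questions open. First, the proof uses only finitely many moments for each $N$, but it does not identify the optimal number for a given $w$. Second, what is the capture exponent when colliding pursuers share the displacement, as in the partially asymmetric exclusion process? Third, for consecutive initial sites the amplitude in Corollary~\ref{cor:total} grows like $\frac23N^{3/2}$. This suggests that total crossing takes a time of order $N^3$. A proof would need estimates that are uniform in $N$.

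\appendix
\section{Proof of Lemma~\ref{lem:YB}}\label{app:YB}
The relations \eqref{eq:hecke} imply
\begin{equation}\label{eq:YBE}
\bT_k(s)\bT_{k+1}(ss')\bT_k(s')=\bT_{k+1}(s')\bT_k(ss')\bT_{k+1}(s).
\end{equation}
Indeed, both sides equal
\[
1+(ss'-1)\big[\su_k+\su_{k+1}+(s-1)\su_k\su_{k+1}+(s'-1)\su_{k+1}\su_k+(s-1)(s'-1)\su_k\su_{k+1}\su_k\big].
\]
Read \eqref{eq:G} by columns. Then $\bG=C_N(b_N)\cdots C_1(b_1)$, where $C_j(s)=\bT_j(a_1s)\cdots\bT_{N-1}(a_{N-j}s)$ and $C_N=1$. The factor $\bT_j$ commutes with $C_k$ for $k\ge j+2$. Commuting distant factors also gives
\[
C_{j+1}(s')C_j(s)=\Big(\prod_{i=1}^{N-j-1}\bT_{j+i}(a_is')\,\bT_{j+i-1}(a_is)\Big)\bT_{N-1}(a_{N-j}s),
\]
with $i$ increasing from left to right. Multiply on the left by $\bT_j(s'/s)$. By \eqref{eq:YBE}, this factor passes through each pair, interchanging $s$ and $s'$ in the pair and raising its own index by one. It then changes the last factor into $\bT_{N-1}(a_{N-j}s')$. The result is $C_{j+1}(s)C_j(s')$, which proves the first identity.

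For the second, read \eqref{eq:G} by decreasing $j-i$, with $b_j=1/a_j$. Factors on the same diagonal commute, and those with $i=j$ equal $1$. The factors at $(i,j)$ and $(j,i)$ are inverse to one another. The diagonals therefore cancel in pairs from the middle outwards.\qed

\section{Proof of Lemma~\ref{lem:inv}}\label{app:inv}
Call an input \emph{discrete} if the differences of its coordinates are step functions. Its word is given by Definition~\ref{def:model}. Call a continuous input \emph{regular up to $T$} if there are times $0=t_0<\dots<t_n=T$ with two properties. All gaps are positive at each $t_k$. On each $[t_{k-1},t_k]$, either no gap vanishes, or exactly one gap $i_k$ vanishes and $L_{i_k}(t_k)>L_{i_k}(t_{k-1})$.

Consider a discrete input sufficiently close to a regular one, uniformly on $[0,T+1]$. By Lemma~\ref{lem:compare}(a), it has no push in an interval of the first kind, and none near $T$. In an interval of the second kind it has pushes at bond $i_k$ and at no other bond. Since $\su_i^2=\su_i$, its word at all times near $T$ is $\nu$ times the ordered product of the $\su_{i_k}$. We take this as the definition of $\pi_T$ for the regular input. Approximation by discrete inputs shows that it is independent of the partition, measurable, and locally constant among regular inputs.

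We claim that $y+B$ is almost surely regular up to $T$. Its gaps form a reflected Brownian motion in an orthant. The covariance matrix $\Gamma$ has $\Gamma_{ii}=2$ and $\Gamma_{i,i\pm1}=-1$. The reflection matrix $(r_{ij})$ has $r_{ii}=1$ and $r_{i+1,i}=-1$, and all other entries of both matrices vanish. By \cite[Theorem~2.12]{Sar}, if the reflection matrix is a nonsingular $M$-matrix and
\[
r_{ij}\Gamma_{jj}+r_{ji}\Gamma_{ii}\ge2\Gamma_{ij}\qquad\text{for all }i,j,
\]
then, from any starting point, almost surely no two coordinates vanish at the same positive time. Both hypotheses hold here, the second with equality. For $N=2$ the conclusion is vacuous.

If gap $i$ vanishes at a fixed time $s>0$, then $L_{i-1}$ is constant near $s$. It follows that $B_{i+1}-B_i$ has a local minimum from the left at $s$, an event of probability zero. So all gaps are almost surely positive at all rational multiples of $T$. The zero sets of the gaps in $[0,T]$ are disjoint and compact. For large $n$, each interval of the partition $t_k=kT/n$ therefore meets at most one of them. Immediately after the first zero of gap $i$ following $t_{k-1}$, the process $B_{i+1}-B_i$ takes smaller values, by the strong Markov property. The gap stays nonnegative and $L_{i-1}$ is nondecreasing, so $L_i$ must increase. This proves the claim.

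Part (b) is now immediate. Part (a) follows from Donsker's theorem, the Skorokhod representation and the stability established above.

For (c), write $\nu'=\nu\su_{i_1}\cdots\su_{i_n}$. On the $k$th of $n$ successive intervals, lower the input coordinate $i_k+1$ continuously by $y_{i_k+1}-y_{i_k}+1$, and then raise it by $y_{i_k+1}-y_{i_k}$. Keep the other coordinates constant. Only gap $i_k$ vanishes, $L_{i_k}$ increases by one, and the positions return to $y$. This input is regular and has the word $\nu'$. Every uniform neighbourhood of it has positive Wiener measure.\qed

\end{document}
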